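# A tight bound for directed tree-cutwidth and a polynomial wall immersion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briański, Hatzel, Okrasa and Pilipczuk proved that a digraph with no immersion of the cylindrical wall of order $k$ has directed tree-cutwidth at most a non-elementary function of $k$. We reduce this bound to $O(k^2g(k))$, where $g$ is the bound in the Directed Grid Theorem. The bound therefore becomes elementary, which answers their question, and it becomes polynomial with the recently announced polynomial bound on $g$. This follows from our main result: a digraph of directed treewidth $w$ with no onion-star of order $t$ has directed tree-cutwidth $O((w+1)t)$. That estimate is tight up to a constant factor.

## 1. Introduction

Write dtw for directed treewidth, dtcw for directed tree-cutwidth, and $\operatorname{os}(D)$ for the largest order of an onion-star immersed in $D$. Let $W_k$, $k\ge2$, be the cylindrical wall of order $k$. Definitions are in Section 2. Put

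$$f(k)=\max\{\operatorname{dtcw}(D): D\text{ has no immersion of }W_k\},$$
$$g(k)=\max\{\operatorname{dtw}(D): D\text{ has no subdivision of }W_k\}.$$

### Previous results

Kawarabayashi and Kreutzer [4] proved that $g(k)$ is finite. Hatzel, Kreutzer, Garlet Milani and Muzi [5] bounded it by a tower of height 22. Hatzel, Kawarabayashi and Kreutzer [7] gave a polynomial bound for planar digraphs. A recent preprint of Campos, Ibiapina, Lopes, Nogueira and Sau [6] gives $g(k)=O(k^{20\,031\,568})$ in general. These results are stated for butterfly minors of cylindrical grids, which changes $k$ only by a constant factor (see [1, Section 4]).

The main theorem of Briański, Hatzel, Okrasa and Pilipczuk [1] is that $f(k)$ is finite. It is the directed analogue of a theorem of Wollan [10]. Their bound is, to our knowledge, the only one known, and it is non-elementary even if $g$ is polynomial. The cause is the Onion Harvesting Lemma of Bożyk, Defrain, Okrasa and Pilipczuk [3]. Ramsey arguments and their Potato Theorem cause further exponential losses. They ask whether $f$ is elementary, and whether decompositions of reasonable width can be computed efficiently.

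### New results

Let $C=1.2\cdot10^{10}$. We have not optimised constants.

**Theorem 1.** Every digraph $D$ satisfies
$$\max\Big\{\frac{\operatorname{dtw}(D)-7}{9},\ \frac{\operatorname{os}(D)}2\Big\}\le \operatorname{dtcw}(D)\le C\,(\operatorname{dtw}(D)+1)(\operatorname{os}(D)+1).$$
The upper bound is tight up to the constant: for all $w\ge1$ and $t\ge3$, some digraph has $\operatorname{dtw}\le w$, $\operatorname{os}<t$ and $\operatorname{dtcw}\ge w\lfloor t/3\rfloor$.

**Theorem 2.** For every $k\ge2$,
$$f(k)\le 2Ck^2\,(g(k)+1)\qquad\text{and}\qquad g(k)\le 9f(2k+2)+7.$$

By [5], $f$ is elementary. By [6], $f(k)=O(k^{20\,031\,570})$. The authors of [6] note that they have not yet checked their whole proof by hand, and nothing else in this paper depends on [6]. For planar digraphs, Theorem 1 and [7] already give a polynomial bound.

**Theorem 3.** Given $D$, one can compute a directed tree-cut decomposition of width $O(h^2)$ in time $2^{O(h\log h)}|D|^{O(1)}$, where $h=\operatorname{dtcw}(D)$.

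Two ingredients of [1], which our proof does not need, also admit linear bounds.

**Theorem 4 (linear Potato Theorem).** For every $k\ge1$, every digraph has a tree-partition of porosity at most $4(k-1)$ whose bags are $k$-flow-connected. It can be found in polynomial time.

The previous bound was $2^{O(k^2)}$ [1].

**Theorem 5.** A digraph with given sets of sources and sinks has either $k$ vertex-disjoint tripods, or a set of $O(k)$ vertices meeting all tripods.

The previous bound was non-elementary [2].

We do not strengthen one part of the theorem in [1]: the algorithm there also outputs the wall immersion. We obtain onion-stars from Brouwer's fixed-point theorem and claim no efficient algorithm for finding them.

## 2. Definitions

Digraphs $D=(V,E)$ are finite and loopless, and may have parallel edges. Paths repeat no vertex and trails repeat no edge. The subpath of $P$ from $a$ to $b$ is $P[a,b]$, and a dot stands for an end of $P$. For $A\subseteq V$, let $E(A)$ be the set of edges with both ends in $A$. Let $d^-(A)$ and $d^+(A)$ count the edges entering and leaving $A$.

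An *immersion* maps vertices injectively to vertices, and edges to pairwise edge-disjoint trails with the corresponding ends. An *onion* consists of two distinct vertices, its *root* and its *tip*, and three edge-disjoint trails: two from the root to the tip and one back. An *onion-star of order $t$ with centre $z$* consists of $2t$ edge-disjoint onions, $t$ with root $z$ and $t$ with tip $z$. Their other $2t$ ends, the *leaves*, must be distinct.

An edge set $F$ *guards* $A\subseteq V$ if it hits every directed cycle meeting both $A$ and $V\setminus A$. Equivalently, $A$ is a union of strong components of $D-F$. We often use the following fact:

$$\text{if $F$ guards $A$ and $F'$ guards $A'$, then $F\cup(F'\cap E(A))$ guards $A\cap A'$ and $A\setminus A'$.}\tag{1}$$

Indeed, a cycle that meets $A$ and avoids $F$ lies inside $A$.

A *tree-partition* is a tree $T$ with a partition of $V$ into possibly empty bags $\beta(x)$, $x\in V(T)$. Each edge $e$ of $T$ induces a bipartition of $V$ and carries an edge set $\gamma(e)$ guarding its sides. The *porosity* is $\max_e|\gamma(e)|$. A *branch* at $x$ is the union of the bags in one component of $T-x$.

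An *onion-guard* for a family of disjoint vertex sets is an edge set that does one of the following:

- it hits every onion whose tip lies in a member of the family not containing the root; or
- it hits every onion whose root lies in a member of the family not containing the tip.

A *directed tree-cut decomposition* [1] is a tree-partition together with an onion-guard $\theta(x)$ for the branches at each node $x$. Its width is the maximum of all $|\beta(x)|$, $|\gamma(e)|$ and $|\theta(x)|$. The minimum width is $\operatorname{dtcw}(D)$.

As in [1], a *directed tree-decomposition* is defined like a tree-partition, except that $\gamma(e)$ is a vertex set meeting all cycles that cross the bipartition. Put $\Gamma(x)=\beta(x)\cup\bigcup_{e\ni x}\gamma(e)$. The width is $\max_x|\Gamma(x)|-1$, and the minimum width is $\operatorname{dtw}(D)$.

The *cylindrical grid* of order $k$ consists of disjoint cycles $C_1,\dots,C_k$ of length $2k$ and disjoint $k$-vertex paths $P_1,Q_1,\dots,P_k,Q_k$, which every cycle meets in this cyclic order. Each $P_i$ visits $C_1,\dots,C_k$ in order, and each $Q_i$ visits them in reverse. The wall $W_k$ is obtained by *splitting* each vertex $v$ of $C_2,\dots,C_{k-1}$. This replaces $v$ by an edge $v_{\rm in}v_{\rm out}$, where $v_{\rm in}$ inherits the in-edges and $v_{\rm out}$ the out-edges. The wall has $2k(k-1)$ vertices with in- and out-degrees $(2,1)$, equally many with degrees $(1,2)$, and no others.

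## 3. From weak onion-stars to onion-stars

A *weak onion-star of order $n$ with centre $z$* consists of disjoint $n$-sets $Y^+,Y^-\subseteq V\setminus\{z\}$ and two families of paths:

- a family $\mathcal P$ of edge-disjoint paths starting at $z$, with two ending at each vertex of $Y^+$ and one at each vertex of $Y^-$;
- a family $\mathcal Q$ of edge-disjoint paths ending at $z$, with one starting at each vertex of $Y^+$ and two at each vertex of $Y^-$.

Paths of $\mathcal P$ may share edges with paths of $\mathcal Q$ arbitrarily. The next theorem replaces onion harvesting.

**Theorem 6.** If $D$ has a weak onion-star of order $n=3\cdot10^8\,t$ with centre $z$, then it has an onion-star of order $t$ with centre $z$.

We first truncate the paths so that their overlaps are controlled by a small vertex set $H$, and then reroute at $H$. Truncating two path systems by a fixed-point argument appears in a proof of Pym's linkage theorem [14]. Following Scarf's lemma by linear-programming rounding is a method used by Nguyen and Vohra [13].

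**Lemma 7 (Scarf [11]; see [12]).** Consider finitely many rows and columns, with each column incident with at least one row. Each row $r$ has a capacity $b_r>0$ and a linear preference order $\succ_r$ on its incident columns. Then there are weights $x_c\ge0$ with the following properties.

1. The total weight incident with each row $r$ is at most $b_r$. We call $r$ *tight* if equality holds.
2. Every column $c$ is *dominated*: it is incident with a tight row $r$ at which every column $c'$ of positive weight satisfies $c'\succeq_r c$.

*Proof.* By Brouwer's theorem on the cube $[0,\max_r b_r]^{\rm columns}$, there is a vector $x$ with
$$x_c=\max\Big\{0,\ \min_{r\text{ incident with }c}\Big(b_r-\sum_{c'\succ_r c}x_{c'}\Big)\Big\}\quad\text{for all }c.$$
For property 1, apply this equation to the least preferred column of positive weight at $r$. For property 2, a row $r$ attaining the minimum satisfies $\sum_{c'\succeq_r c}x_{c'}\ge b_r$. By property 1, this row dominates $c$. ∎

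The rest of this section proves Theorem 6.

### Step 1: forks

A *stub* of a path in $\mathcal P\cup\mathcal Q$ is a subpath that contains $z$ and has at least one edge. Its *outer edge* is the edge farthest from $z$.

A *positive fork* $(P_1,P_2,Q)$ consists of stubs $P_1,P_2$ of distinct paths in $\mathcal P$ and a stub $Q$ of a path in $\mathcal Q$, such that:

- $P_1$ ends at the first vertex of $Q$;
- $P_2$ ends at a vertex $u$ of $Q$, called the *leaf*;
- the *middle* $Q[\cdot,u]$, which may be trivial, shares no edge with $P_1\cup P_2$.

Its *outbound legs* are $P_1Q[\cdot,u]$ and $P_2$. Its *inbound leg* is $Q[u,z]$.

A *negative fork* $(Q_1,Q_2,P)$ is the mirror image. Here $Q_1$ starts at the last vertex of $P$, the stub $Q_2$ starts at the leaf $u$ on $P$, and the middle $P[u,\cdot]$ shares no edge with $Q_1\cup Q_2$. Its outbound leg is $P[z,u]$. Its inbound legs are $P[u,\cdot]Q_1$ and $Q_2$.

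Every vertex of $Y^+$ gives a positive fork, and every vertex of $Y^-$ a negative fork, with trivial middle. Forks have two elementary properties.

**(F1)** The legs are trails, and two legs of the same direction are edge-disjoint. Each leg is a $\mathcal P$-piece followed by a $\mathcal Q$-piece, either of which may be trivial. These pieces partition the stubs. At most two legs have a nontrivial $\mathcal Q$-piece.

**(F2)** The outer edge of a stub lies in no other stub of the same fork.

We check (F2) for a positive fork. The last edge of $P_1$ enters the first vertex of $Q$, so it is not in $Q$. The last edge of $P_2$ enters $u$, so it could lie in $Q$ only within the middle, which is excluded. The first edge of $Q$ either lies in the middle or leaves the common last vertex of $P_1$ and $P_2$.

### Step 2: truncation

Put $m=16000$. Apply Lemma 7 to the following system.

- A *column* is a pair consisting of a positive fork and a negative fork. Its *size* is the total length of its six stubs.
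- Each $L\in\mathcal P\cup\mathcal Q$ is a row of capacity 1, incident with the columns that use a stub of $L$. It prefers columns whose longest stub of $L$ is shorter and, subject to that, columns of smaller size.
- Each vertex $v\ne z$ is a row of capacity $m$, incident with the columns having $v$ as a leaf. It prefers columns of smaller size.

Remaining ties are broken arbitrarily. Call a column of positive weight, and each of its two forks, *active*. Let $\mu$ be the total weight, and let $H$ consist of $z$ and the tight vertices.

Pairing $Y^+$ with $Y^-$ gives $n$ columns with pairwise disjoint sets of rows. Each is dominated, so at least $n$ rows are tight. A column is incident with at most eight rows, at most two of which are vertices. Hence
$$\mu\ge n/8,\qquad |H|\le1+2\mu/m.\tag{2}$$

For a tight path $L$, take its longest stub in an active fork. Let $e_L$ be the outer edge of this stub, and let $L^\circ$ be the stub shortened by that edge. For a non-tight path, put $L^\circ=L$ and leave $e_L$ undefined. Thus a stub of $L$ in an active fork lies in $L^\circ$, except that its outer edge may be $e_L$.

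Call a fork *interior* if each of its stubs lies in the corresponding $L^\circ$. No path row dominates a column of two interior forks, so such a column has a leaf in $H$. It follows that either all interior positive forks or all interior negative forks have their leaves in $H$. Everything so far is symmetric under reversing all edges, so we assume the former.

**Claim A.** Let $Q\in\mathcal Q$. A subpath of $Q^\circ$ with no internal vertex in $H$ shares edges with $P^\circ$ for at most one $P\in\mathcal P$.

*Proof.* Otherwise the subpath contains edges $e\in P_1^\circ$ and $e'\in P_2^\circ$, in this order, where $P_1\ne P_2$ and no edge between them lies in any $P^\circ$. Take $P_1$ up to the head of $e$, take $P_2$ up to the tail of $e'$, and take $Q$ from the head of $e$. This is an interior positive fork. Its leaf, the tail of $e'$, is not in $H$, a contradiction. ∎

Cut every leg of an active fork into *segments* at each visit to $H$. If the leaf is outside $H$, the three segments at the leaf ends of the legs form the *core* of the fork. If the leaf is in $H$, the core is empty. Every segment outside the core has both ends in $H$.

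**Claim B.** The segments in the core of an active fork are pairwise edge-disjoint.

*Proof.* This argument does not use the assumption made before Claim A, so by symmetry we consider a positive fork $(P_1,P_2,Q)$ with leaf $u\notin H$.

If the claim fails, the first segment of $Q[u,z]$ shares an edge with $P_1\cup P_2$. Let $e$ be the first such edge and let $v$ be its tail. Then $v\notin H$. Consider the triple
$$(P_1,P_2[z,v],Q)\ \text{ if }e\in P_2,\qquad (P_2,P_1[z,v],Q[u,z])\ \text{ if }e\in P_1.$$
It is a positive fork with leaf $v$. It uses the same three paths, none of its stubs is longer than before, and one is shorter.

Substitute it for the original fork in an active column $c$, obtaining a column $c'$. Every row incident with both columns strictly prefers $c'$ to $c$, so no such row dominates $c'$. The only other row that can be incident with $c'$ is $v$, which is not tight. This contradicts Lemma 7. ∎

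Call a segment *free* if it is outside the core and comes entirely from the $\mathcal Q$-piece of its leg. In each leg, the segments that are neither free nor in the core are consecutive. They form the *run* of the leg, which is either empty or a trail with both ends in $H$.

### Step 3: selecting forks

For an active fork $\varphi$, let $N(\varphi)\subseteq\mathcal P\cup\mathcal Q$ consist of:

1. the three paths used by $\varphi$;
2. every other path that contains $e_L$ for some path $L$ used by $\varphi$;
3. every $P\in\mathcal P$ such that, for some $Q\in\mathcal Q$, an edge of $P^\circ\cap Q^\circ$ occurs in a non-free segment of $\varphi$ as part of a $\mathcal Q$-piece.

Item 2 contributes at most three paths. In each leg, at most two non-free segments contain edges of the $\mathcal Q$-piece: the core segment and the segment containing the junction of the two pieces. By (F1) and Claim A, item 3 therefore contributes at most four paths. So $|N(\varphi)|\le10$.

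For active columns, write $c\to c'$ if $c'$ uses a path in $N(\varphi)$ for one of the forks $\varphi$ of $c$. In particular $c\to c$. The out-neighbours of any column have total weight at most 20. By weighted averaging, every nonempty family of active columns has a member whose in-neighbours in that family have total weight at most 20.

Repeatedly select such a column from those remaining, and delete all its in- and out-neighbours. Each selection deletes weight at most 40. In addition, when a vertex becomes incident with $m$ selected columns, delete all remaining columns incident with it. This deletes weight at most $m$. If $r$ columns are selected in total, this second kind of deletion occurs at most $2r/m$ times. Thus $\mu\le42r$, and since $\mu$ is large,
$$q:=\lfloor r/2\rfloor\ge\mu/100.\tag{3}$$

Take the positive forks of $q$ selected columns and the negative forks of $q$ others. Call them $\varphi_1,\dots,\varphi_{2q}$. Each vertex is the leaf of at most $m$ of them, and
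$$\text{for }i\ne j,\text{ no path used by }\varphi_j\text{ belongs to }N(\varphi_i).\tag{4}$$

Now assign an index to each free segment $s$ of these forks. Suppose $s$ lies on $Q\in\mathcal Q$. If $s$ contains an edge of $P^\circ\cap Q^\circ$ for a path $P\in\mathcal P$ used by $\varphi_i$, assign it the index $i$. By Claim A and (4), there is at most one such $i$. If there is none, assign any index.

The five *groups of index $i$* are the core of $\varphi_i$, each of its three runs, and the set of free segments assigned to $i$. Groups may be empty.

**Claim C.** Two distinct segments can share an edge only if they belong to different groups of the same index.

*Proof.* By (F1) and (4), the $\mathcal P$-pieces of all selected forks are pairwise edge-disjoint, and so are the $\mathcal Q$-pieces. In particular, free segments are pairwise edge-disjoint. Runs are trails, and cores are covered by Claim B. So there is no overlap within a group.

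Suppose two segments share an edge $e$. In one of them, $e$ comes from a $\mathcal P$-piece of some $\varphi_i$, on a path $P$. This segment is not free, so its group has index $i$. In the other segment $s$, the edge comes from a $\mathcal Q$-piece of some $\varphi_j$, on a path $Q$.

If $e=e_P$ or $e=e_Q$, then (F2) gives $i\ne j$, and item 2 contradicts (4). Hence $e\in P^\circ\cap Q^\circ$. If $s$ is free, it was assigned the index $i$. Otherwise $P\in N(\varphi_j)$ by item 3, so $j=i$ by (4). ∎

### Step 4: rerouting

Form two networks on the vertex set $H$. The arcs of the *outbound network* are the nonempty runs and the free segments of the outbound legs of $\varphi_1,\dots,\varphi_{2q}$. The *inbound network* is defined likewise from the inbound legs. The *port* of a leg is the end of its core segment that lies in $H$, or the leaf if the core is empty. Ports of different legs are counted separately.

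Introduce a nonnegative variable for each group, and write $\lambda_i$ for the variable of the core of $\varphi_i$. Each arc carries flow equal to the variable of its group. Impose these equations:

- For each $i$, the five variables of index $i$ sum to 1.
- In the outbound network, flow is conserved at every vertex of $H\setminus\{z\}$, where each outbound port of $\varphi_i$ absorbs $\lambda_i$.
- In the inbound network, flow is conserved at every vertex of $H\setminus\{z\}$, where each inbound port of $\varphi_i$ supplies $\lambda_i$.
- The $\lambda_i$ of the positive forks sum to $q/5$, and so do those of the negative forks.

Setting every variable to $1/5$ gives a solution, because it sends flow $1/5$ along every leg. There are $2q+\kappa$ equations, where $\kappa=2|H|$. Take a vertex of the solution polytope. It has at most $2q+\kappa$ nonzero variables, and each index has at least one. So at most $\kappa$ indices are *fractional*, meaning that they have more than one nonzero variable.

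For each non-fractional index, *keep* its group of value 1. For each fractional index, keep its group of free segments. By Claim C, all kept segments are pairwise edge-disjoint. The only arcs with positive flow that are not kept are runs of fractional indices. There are at most $3\kappa$ of these in the two networks together.

The set $I=\{i:\lambda_i=1\}$ contains at least $q/5-\kappa$ indices of each sign. The two flows carry one unit from $z$ to each outbound port of these forks, and one unit from each of their inbound ports to $z$. Decompose the flows into paths and cycles, and discard those that use an arc that was not kept. This loses at most $3\kappa$ units in total.

Every arc carries at most one unit. By integrality of maximum flows, all but at most $3\kappa$ of these ports can therefore be joined to $z$, in the required direction, by arc-disjoint paths of kept arcs. Attach these paths to the cores. We obtain pairwise edge-disjoint onions between $z$ and the leaves of distinct selected forks. By (2) and (3), the number of each sign is at least
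$$\frac q5-4\kappa\ \ge\ \frac{\mu}{500}-8-\frac{16\mu}{m}\ =\ \frac{\mu}{1000}-8\ \ge\ 37500t-8\ \ge\ 2tm.$$

Each vertex is the leaf of at most $m$ of these onions, so each sign provides at least $2t$ distinct leaves. Choose $t$ onions of each sign with all $2t$ leaves distinct. This proves Theorem 6. ∎

## 4. The structure around one vertex

A *star partition of width at most $d$* is a partition of $V$ into a possibly empty *centre* $B$ and any number of *parts*, such that:

- $|B|\le d$;
- each part has a guard of size at most $d$;
- the family of parts has an onion-guard of size at most $d$.

It is *at $z$* if $z\in B$.

**Lemma 8.** If $D$ has no weak onion-star of order $n$ with centre $z$, then it has a star partition at $z$ of width at most $10n$. One can be found in polynomial time without knowing $n$.

*Proof.* For disjoint $Y^+,Y^-\subseteq V\setminus\{z\}$, put
$$a(A)=2|A\cap Y^+|+|A\cap Y^-|,\qquad b(A)=|A\cap Y^+|+2|A\cap Y^-|.$$
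On subsets of $V\setminus\{z\}$, define the submodular functions $\sigma^-=d^--a$ and $\sigma^+=d^+-b$. By Menger's theorem, families $\mathcal P,\mathcal Q$ as in Section 3 exist exactly when both functions are nonnegative.

Start from empty sets and add vertices alternately to $Y^+$ and $Y^-$, preserving nonnegativity, until the next addition is impossible. Put $Y=Y^+\cup Y^-$. Then $|Y|<2n$ and $a(V),b(V)\le3n$. Reversing all edges if necessary, assume that no vertex can be added to $Y^+$. Thus every $v\notin Y\cup\{z\}$ lies in a set $A$ with $\sigma^-(A)\le1$ or $\sigma^+(A)=0$.

Nonnegative submodular functions are subadditive. Hence there is a unique maximal set $A_0$ with $\sigma^-(A_0)=0$, and a unique maximal set $C_0$ with $\sigma^+(C_0)=0$. Let $A_1,\dots,A_\ell$ be the maximal sets with $\sigma^-\le1$. Each contains $A_0$. For distinct $i,j\ge1$, maximality gives $\sigma^-(A_i\cup A_j)\ge2$, so submodularity gives $\sigma^-(A_i\cap A_j)=0$. The sets $U_i=A_i\setminus A_0$ are therefore pairwise disjoint.

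Call $U_i$ *bad* if it meets $Y$ or sends an edge to $A_0$, and *good* otherwise. The number of bad sets is at most
$$a(V\setminus A_0)+d^-(A_0)=a(V)\le3n.$$
Let $A^*$ be the union of $A_0$ and the bad sets. Subadditivity gives $\sigma^-(A^*)\le3n$, so $d^-(A^*)\le6n$. Also $d^+(C_0)=b(C_0)\le3n$. Let $\theta$ consist of the edges entering $A^*$ and the edges leaving $C_0$. Then $|\theta|\le9n$, and $\theta$ guards $V_0=A^*\cup C_0$.

For a good set $U_i$, the number of edges from $V\setminus A_i$ to $U_i$ equals $\sigma^-(A_i)-\sigma^-(A_0)\le1$. Put $V_i=U_i\setminus C_0$. Since $A_i\setminus V_i\subseteq V_0$,
$$\text{at most one edge of }D-V_0\text{ enters }V_i.\tag{5}$$

Take $V_0$ and these sets $V_i$ as the parts. The remaining set $B$ contains $z$ and lies in $Y\cup\{z\}$, so $|B|\le2n$. Each $V_i$ with $i\ge1$ is guarded by $\theta$ together with the edge in (5), if it exists.

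Finally, an onion avoiding $\theta$ is strongly connected in $D-\theta$, so it either lies inside $V_0$ or avoids $V_0$. By (5), it cannot have its tip in a part and its root outside that part. So $\theta$ is an onion-guard.

The feasibility tests and the sets $A_i$ and $C_0$ require only minimum-cut computations. ∎

## 5. Assembling the decomposition

We use the standard balanced-separator recursion, as in [8].

**Lemma 9.** Suppose $D$ has a directed tree-decomposition of width $w$, and a star partition of width at most $d$ at every vertex. Then $\operatorname{dtcw}(D)\le(3w+4)d$. A corresponding decomposition can be computed from these data in polynomial time.

*Proof.* Put $s=w+1$. Given an edge set $F$, call $A\subseteq V$ *heavy* if $|F\cap E(A)|>|F|/2$. Any two heavy sets intersect.

We claim that for every $F$ there is a star partition of width at most $sd$ with no heavy part. Weight each vertex by the number of edges of $F$ of which it is the tail. Choose a node $x$ of the directed tree-decomposition at which every branch has weight at most $|F|/2$. Put $Z=\Gamma(x)$, so $|Z|\le s$. Each strong component of $D-Z$ lies in one branch, and hence is not heavy.

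If the star partition at some $z\in Z$ has no heavy part, the claim holds. Otherwise, let $A_z$ be the heavy part of the partition at $z$, and let $X$ be the union of the guards of these parts. Then $|X|\le sd$. A heavy strong component of $D-X$ would meet every $A_z$, and so lie inside every $A_z$. It would therefore avoid $Z$, which is impossible. The strong components of $D-X$ now form the required star partition, with empty centre and with $X$ as every guard. This proves the claim.

We recursively decompose pairs $(R,F)$ in which $F$ guards $R\neq\emptyset$ and $|F|\le(2s+1)d$, starting with $(V,\emptyset)$.

- If $|F|>2sd$, take the star partition given by the claim.
- Otherwise, take the given star partition at any vertex of $R$.

Let its centre be $B$ and its onion-guard be $\theta$. Create a node with bag $B\cap R$ and onion-guard $\theta\cup F$. For each part $A$ meeting $R$, with guard $X_A$, create a child for the pair
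$$\big(R\cap A,\ X_A\cup(F\cap E(A))\big).$$
By (1), the second set guards the first. We use it as the guard of the new tree edge.

In the first case, the new guard has size at most $sd+|F|/2<|F|$. In the second case, it has size at most $(2s+1)d$, and $R\cap A\ne R$. The recursion therefore has depth at most $|V|(|E|+1)$, with at most $|V|$ nodes on each level.

The branches at the new node are $V\setminus R$ and the sets $R\cap A$. An onion avoiding $F$ lies wholly inside or wholly outside $R$. So $\theta\cup F$ is an onion-guard for these branches. Its size is at most $(3s+1)d=(3w+4)d$, and the bags and edge guards satisfy the same bound. ∎

**Proof of the upper bound in Theorem 1.** Put $t=\operatorname{os}(D)+1$ and $w=\operatorname{dtw}(D)$. By Theorem 6 and Lemma 8, there is a star partition of width at most $3\cdot10^9t$ at every vertex. Lemma 9 gives
$$\operatorname{dtcw}(D)\le(3w+4)\cdot3\cdot10^9t\le C(w+1)t.\qquad∎$$

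## 6. Lower bounds, tightness and the algorithm

Fix a directed tree-cut decomposition of $D$ of width $h$.

**Proof that $\operatorname{os}(D)\le2h$.** Consider an onion-star of order $t$ whose centre lies in $\beta(x)$. The set $\theta(x)$ hits all $t$ onions of one type, except possibly those whose leaf lies in $\beta(x)$. These onions are edge-disjoint and have distinct leaves, so $t\le2h$. ∎

For the bound on directed treewidth we need one more lemma.

**Lemma 10.** Colour the vertices of a digraph so that the root and tip of every onion have the same colour. If there are two edge-disjoint $u$–$v$ paths $P_1,P_2$ and a $v$–$u$ path $Q$, then $u$ and $v$ have the same colour.

*Proof.* We use induction on the total length of the three paths. We may assume that $u\ne v$ and that $Q$ shares an edge with $P_1\cup P_2$. Let $ab$ and $a'b'$ be the first and last such edges on $Q$, with $ab\in P_1$ and $a'b'\in P_i$. Consider the following trails.

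| Pair | Two edge-disjoint forward trails | Return path |
|---|---|---|
| $(u,a)$ | $P_1[u,a]$ and $P_2Q[v,a]$ | $Q[a,u]$ |
| $(b',v)$ | $P_i[b',v]$ and $Q[b',u]P_{3-i}$ | $Q[v,b']$ |
| $(b',a)$, if $i=1$ and $b'$ precedes $a$ on $P_1$ | $P_1[b',a]$ and $Q[b',u]P_2Q[v,a]$ | $Q[a,b']$ |
| $(b',a)$, otherwise | $Q[b',u]P_1[u,a]$ and $P_i[b',v]Q[v,a]$ | $Q[a,b']$ |

Each row has smaller total length than $P_1,P_2,Q$. After shortening the trails to paths, induction shows that $u,a,b',v$ all have the same colour. ∎

A *haven of order $p$* assigns to each $Z\subseteq V$ with $|Z|<p$ a strong component $\eta(Z)$ of $D-Z$, such that $Z\subseteq Z'$ implies $\eta(Z')\subseteq\eta(Z)$. Every digraph has a haven of order $p$ or a directed tree-decomposition of width at most $3p-2$ [8]. In time $2^{O(p\log p)}|D|^{O(1)}$, one can find such a decomposition or conclude that such a haven exists [9].

**Proof that $\operatorname{dtw}(D)\le9h+7$.** It suffices to rule out a haven $\eta$ of order $3h+3$. Suppose one exists. Extend it to sets $N\subseteq V\cup E$ of size at most $3h+2$ as follows. Replace each edge of $N$ by its tail to obtain a vertex set $Z$, and let $\eta(N)$ be the strong component of $D-N$ containing $\eta(Z)$. This extension is still monotone.

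For $|N|\le3h$, call $u\in\eta(N)$ an *$N$-source* if, for every edge $e$, it can reach $\eta(N+e)$ within $\eta(N)-e$. Define *$N$-sinks* symmetrically.

We first show that an $N$-source exists. Call a nonempty vertex set $A\subseteq\eta(N)$ *small*, with witness $e$, if $A$ avoids $\eta(N+e)$ and no edge of $\eta(N)$ other than $e$ leaves $A$. A vertex that is not a source lies in a small set, namely the set it reaches in a suitable $\eta(N)-e$.

Suppose there is no source, and take a maximal small set $A$ with witness $e$. By strong connectivity, $e$ does leave $A$. Take a small set $A'$ containing the head of $e$, with witness $e'$. Only $e'$ can leave $A\cup A'$. The component $\eta(N+e')$ is strongly connected without $e'$ and contains $\eta(N+e+e')$, which avoids $A\cup A'$. Hence all of $\eta(N+e')$ avoids $A\cup A'$. So $A\cup A'$ is small, contradicting maximality. Thus sources exist, and by symmetry so do sinks.

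Orient each tree edge $e$ towards the side containing $\eta(\gamma(e))$, and let $x$ be a node with no outgoing edge. Put $M=\beta(x)\cup\theta(x)$ and $K=\eta(M)$. Colour the vertices of $K$ by their branches at $x$. Since $K$ avoids $\theta(x)$, this colouring satisfies the hypothesis of Lemma 10.

Let $v$ be an $M$-sink, and let $e$ be the tree edge at $x$ leading to its branch. Let $u$ be an $(M\cup\gamma(e))$-source. Then $u\in\eta(\gamma(e))$, so $u$ and $v$ have different colours. By monotonicity, $u$ is also an $M$-source. Hence no single edge separates $u$ from $v$ in $K$. Menger's theorem and Lemma 10 give a contradiction. ∎

**Proof of tightness.** Put $q=\lfloor t/3\rfloor$ and $L=2(w+q)$. Take the undirected grid with $w$ rows and $L$ columns, and replace each edge by $2q$ parallel edges in each direction.

All out-degrees are at most $8q<3t$, so $\operatorname{os}<t$. List the vertices column by column and place them in singleton bags along a path. Guard each tree edge by the last $w$ vertices before it. This shows $\operatorname{dtw}\le w$.

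Suppose there is a directed tree-cut decomposition of width less than $wq$. Choose a node $x$ whose branches each have at most $wL/2$ vertices. Its bag also has at most $wL/2$ vertices. Call the bag and the branches *classes*. A grid edge between different classes supports $q$ edge-disjoint onions that $\theta(x)$ must hit, so there are fewer than $w$ such grid edges. Some row and more than $L-w$ columns contain none of them. These lie in a single class, which has more than $w(L-w)\ge wL/2$ vertices. This contradiction completes the proof of Theorem 1. ∎

**Proof of Theorem 3.** Run the algorithm of [9] for $p=1,2,\dots$ until it returns a directed tree-decomposition. There is no haven of order $3h+3$, so this happens for some $p\le3h+3$. Apply the algorithms of Lemmas 8 and 9. By Theorem 6 and $\operatorname{os}(D)\le2h$, the resulting width is at most $C(9h+8)(2h+1)$. ∎

## 7. Walls: proof of Theorem 2

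An onion-star of order $2k^2$ contains an immersion of $W_k$, as observed in [3]. Map the wall vertices to leaves with the same in- and out-degrees, and route every edge through the centre. A digraph $D$ with no immersion of $W_k$ therefore has $\operatorname{os}(D)+1\le2k^2$ and $\operatorname{dtw}(D)\le g(k)$. Theorem 1 gives the first inequality.

For the second inequality, let $D$ have no subdivision of $W_k$. Obtain $D'$ by splitting every vertex of $D$. Then $\operatorname{dtw}(D)\le\operatorname{dtw}(D')$: in a decomposition of $D'$, place $v$ in the bag of $v_{\rm in}$, and replace both copies of $v$ by $v$ in the guards. By Theorem 1, it suffices to show that $D'$ has no immersion of $W_{2k+2}$.

Suppose it has one, with all trails shortened to paths. Every use of $v_{\rm in}$, as an internal vertex or as the image of a wall vertex, consumes its only out-edge. Likewise, every use of $v_{\rm out}$ consumes its only in-edge. So the immersion is a subdivision.

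Next, $W_{2k+2}$ contains a subdivision of $W_k$ with no edge from a vertex of in-degree 2 to a vertex of out-degree 2. For $j=1,\dots,k$, let $C'_j$ follow $C_{2j}$, except that for each $i\le k$ it goes along $P_i$ to $C_{2j+1}$, follows that cycle to $Q_i$, and returns along $Q_i$. Add the portions of $P_i$ and $Q_i$, $i\le k$, between $C'_1$ and $C'_k$. Each of these radial paths of $W_{2k+2}$ meets each $C'_j$ in a three-edge path. Vertices of in-degree 2 occur only at the starts of these three-edge paths, and vertices of out-degree 2 only at their ends.

Thus $D'$ contains such a subdivision of $W_k$. Contracting the edges $v_{\rm in}v_{\rm out}$ identifies no two of its vertices of degree 3. This yields a subdivision of $W_k$ in $D$, a contradiction. ∎

## 8. Two further linear bounds

### The Potato Theorem

A set is *$k$-flow-connected* if, for all distinct $u,v$ in it, $D$ has $k$ edge-disjoint $u$–$v$ paths. The exchange in the next proof resembles the expansion move of Boykov, Veksler and Zabih [15].

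**Lemma 11.** Suppose $S_1,\dots,S_\ell$ have guards $F_1,\dots,F_\ell$ of size at most $d$. In polynomial time one can find disjoint sets $V_i\subseteq S_i$ with $\bigcup V_i=\bigcup S_i$, together with guards of size at most $2d$.

*Proof.* Start with $V_i=S_i\setminus\bigcup_{j<i}S_j$ and guards $G_i=E$. While some $|G_i|>2d$, replace $(V_i,G_i)$ by $(S_i,F_i)$, and for each $j\ne i$ replace $(V_j,G_j)$ by
$$\big(V_j\setminus S_i,\ G_j\cup(F_i\cap E(V_j))\big).$$
The new guards are valid by (1). The sets $E(V_j)$ are disjoint, so $\sum_j|G_j|$ changes by at most $2d-|G_i|<0$. The process stops within $\ell|E|$ steps. ∎

**Proof of Theorem 4.** Put $d=k-1$. We recursively decompose sets $R$ that have a guard $F$ of size at most $4d$, starting with $R=V$.

Set $B=R$. While $B$ is not $k$-flow-connected, Menger's theorem gives a bipartition of $V$ that splits $B$ and has a guard of size at most $d$. One of its sides $S$ satisfies $|F\cap E(S)|\le2d$. Record $S$ and replace $B$ by $B\setminus S$.

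Apply Lemma 11 to the recorded sets. Create a node whose bag is the final set $B$, and recurse on the nonempty sets $R\cap V_i$. These are proper subsets of $R$, because no recorded set contains $R$. By (1), each has the guard $G_i\cup(F\cap E(V_i))$, of size at most $4d$. The recursion has depth at most $|V|$, with at most $|V|$ nodes on each level. ∎

### Tripods

A *tripod* consists of paths from two distinct sources to a vertex $c$ and a path from $c$ to a sink, all vertex-disjoint except at $c$. Trivial paths are allowed.

**Proof of Theorem 5.** Put $d=3\cdot10^9k$. Split every vertex. Add a vertex $z$, with an edge to $s_{\rm in}$ for each source $s$ and an edge from $t_{\rm out}$ for each sink $t$. Add $2d+1$ further vertices, each with one edge from $z$ and two edges to $z$. By Theorem 6 and Lemma 8, one of two cases occurs.

*There is an onion-star of order $k$ with centre $z$.* Take its $k$ onions with root $z$ and shorten their trails to paths. Their tips have the form $c_{\rm in}$, and each edge $v_{\rm in}v_{\rm out}$ is used at most once. So they give $k$ vertex-disjoint tripods.

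*There is a star partition at $z$ of width at most $d$.* Let its centre be $B$ and its onion-guard be $\theta$. More than $d$ of the further vertices lie outside $B$, and they are the roots of edge-disjoint onions with tip $z$. The set $\theta$ cannot hit all of these. It therefore hits every onion with root $z$ and tip outside $B$. Every tripod lifts to an onion with root $z$ and tip $c_{\rm in}$. Take the original vertices represented in $B$ and, for each edge of $\theta$, one original vertex represented among its ends, if there is one. These at most $2d$ vertices meet every tripod. ∎
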